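\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{shiftass}{Shift Assumption}
\newtheorem*{slopecond}{Slope Condition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Critical lattice shifts for asymptotically optimal ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted lattice, optimal stretching, $p$-ellipse, harmonic oscillator.}
\subjclass[2020]{Primary 35P15. Secondary 11P21, 52C05}

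\begin{abstract}
Stretch a decreasing curve in the first quadrant, keeping its area fixed, so that it captures as many points as possible of the lattice $(\N+\sigma)\times(\N+\tau)$. Laugesen and Liu found the limit of the best shape as the area grows, for smooth concave or convex curves and shifts that are at most slightly negative.

We determine the exact range of shifts for this result, and remove the smoothness and convexity hypotheses. For ellipses the best shape converges if and only if $\sigma,\tau>2/\pi-1$. The threshold is computed for every $p$-ellipse, and equals $-1/2$ for every convex curve. The convergence rate $r^{-1/6}$ holds throughout the range for $C^2$ curves of nonvanishing curvature, and is optimal in that class. For $p$-ellipses with $p>3$ or $p<1/3$ we improve the known rate.

For right triangles we prove Larson's conjecture that there are infinitely many limit shapes. In the harmonic oscillator case, every shape is a limit.
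\end{abstract}

\maketitle

\section{\bf Introduction}

How far can the positive integer lattice be moved towards the axes before the ellipse of given large area that captures the most lattice points collapses? With no shift, the best ellipse becomes circular, by a theorem of Antunes and Freitas \cite{AF}. Laugesen and Liu \cite{LL} found the limit shape for all positive shifts and for some negative ones, reaching down to about $-0.06$. They also proved collapse for shifts of $-0.4$ or less. We show the transition occurs at $2/\pi-1=-0.363\ldots$, and that the ellipse collapses at the critical value itself.

Theorem~\ref{th:main} gives such a dichotomy for general decreasing curves, which need not be smooth, concave or convex. The threshold is the shift at which a bounded number of lattice columns can match the area term. Theorem~\ref{th:critical} evaluates it for all convex curves, answering a question in \cite{LL}, and for all $p$-circles. Convergence rates are treated in Theorems~\ref{th:rate} and~\ref{th:prate}.

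Straight lines behave differently. Theorem~\ref{th:triangle} settles the clustering problem for shifted triangles raised in \cite{LL} and formulated as a conjecture by Larson \cite{Larson}. Section~\ref{sec:future} discusses related work, and disproves a conjecture from \cite{LL} on anharmonic oscillators.

\begin{remark}
We do not improve the remainder in the Gauss circle problem, for which see \cite{CGZZ,Huxley}, and we do not determine the true convergence rate for the circle. The exponential sum estimates used below are the classical ones of Weyl and van der Corput.
\end{remark}

\section{\bf Results}

Let $\Gamma$ be the graph of a continuous, strictly decreasing function $f$ on $[0,1]$ with $f(0)=1$ and $f(1)=0$. (Other intercepts are handled by rescaling $r$ and $s$ below.) Write $g=f^{-1}$ and $A=\int_0^1 f$, and extend $f$ and $g$ by zero on $(1,\infty)$. For $r,s>0$ let $r\Gamma(s)$ be the graph of $rsf(sx/r)$. Given $\sigma,\tau>-1$, define
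\[
N(r,s)=\#\{(j,k)\in\N^2: k+\tau\le rsf((j+\sigma)s/r)\},\qquad S(r)=\argmax_{s>0}N(r,s),
\]
where $\N=\{1,2,\dots\}$. Put
\[
a=\sigma+\tfrac12,\qquad b=\tau+\tfrac12,\qquad s^*=\sqrt{b/a}\quad(\text{when }a,b>0).
\]
Limits and error terms for $S(r)$ refer to $r\to\infty$ and hold uniformly over its elements. We say $S(r)$ \emph{degenerates} if it is eventually disjoint from each compact subset of $(0,\infty)$.

The \emph{column deficit} of the curve is
\[
D_{f,\sigma}(X)=AX-\sum_{j\ge1}f\Big(\frac{j+\sigma}{X}\Big),\qquad X>0,
\]
and its \emph{critical shifts} are
\[
\sigma_c=\min\{\sigma: D_{f,\sigma}\ge0\text{ on }(0,\infty)\},\qquad
\tau_c=\min\{\tau: D_{g,\tau}\ge0\text{ on }(0,\infty)\}.
\]
They lie in $[-1/2,0)$ when $f$ and $g$ are absolutely continuous, by Lemma~\ref{le:deficit}.

\begin{shiftass}
$\sigma>\sigma_c$ and $\tau>\tau_c$.
\end{shiftass}

\begin{slopecond}
The functions $f$ and $g$ are absolutely continuous, and each level set of $f'$ in $[0,1]$ has measure zero.
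\end{slopecond}

\begin{theorem}[Sharp range of shifts for asymptotic balance]\label{th:main}
Suppose $\Gamma$ satisfies the Slope Condition and $\sigma,\tau>-1$.

(a) If the Shift Assumption holds, then $S(r)\to s^*$ and
\begin{equation}\label{eq:max}
\max_{s>0}N(r,s)=Ar^2-2r\sqrt{ab}+o(r).
\end{equation}

(b) If the Shift Assumption fails, then $S(r)$ degenerates, except possibly when $\sigma=\tau=\sigma_c=\tau_c=-1/2$.
\end{theorem}

At the exceptional point $s^*$ is undefined, and Theorem~\ref{th:prate}(c) shows the exception is needed. A concave or convex curve satisfies the Slope Condition exactly when it contains no line segment. For those curves the condition cannot be weakened at all.

\begin{proposition}[Segments prevent balance]\label{pr:segment}
Suppose $\Gamma$ is concave or convex and contains a line segment. If the Shift Assumption holds and $s^*$ lies outside a countable set depending on $\Gamma$, then $S(r)$ does not converge to $s^*$.
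\end{proposition}

Both results are proved in Section~\ref{sec:main}. Next we compute the thresholds. The $p$-circle is the curve $x^p+y^p=1$.

\begin{theorem}[Values of the critical shifts]\label{th:critical}\

(a) If $\Gamma$ is convex then $\sigma_c=\tau_c=-1/2$.

(b) If $\Gamma$ is concave and not straight then $\sigma_c,\tau_c>-1/2$.

(c) If $\Gamma$ is the $p$-circle with $p>1$ then
\[
\sigma_c=\tau_c=\frac1\pi\int_0^\pi(\sin t)^{2/p}\ud t-1 .
\]
If moreover $\sigma\le\tau$ and $\sigma\le\sigma_c$, then
\[
\max_{s>0}N(r,s)=\frac{4^{-1/p}}{1+\sigma}\,r^2+O(1),\qquad
\frac{\max(s,s^{-1})}{r}\to\frac{2^{-1/p}}{1+\sigma}\quad\text{for }s\in S(r).
\]
\end{theorem}

The proof is in Section~\ref{sec:critical}. Laugesen and Liu asked, after \cite[Theorem 7]{LL}, whether one region of negative shifts works for all smooth convex curves. Part (a) shows that the whole quadrant $\sigma,\tau>-1/2$ works for every strictly convex curve.

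\begin{example}[Circle and $1/2$-circle]
For the circle, $S(r)\to s^*$ when $\sigma,\tau>2/\pi-1$, and $S(r)$ degenerates for all other shifts. For the $1/2$-circle the threshold is $-1/2$, whereas the region in \cite[Example 4]{LL} ends near $-0.04$.
\end{example}

We turn to rates. Let $\mathcal U$ be the set of $f\in C^2[0,1]$ with $f(0)=1$, $f(1)=0$, and with $f'<0$ and $f''\neq0$ on $[0,1]$. It is a Baire space in the $C^2$ topology.

\begin{theorem}[Optimal rate for $C^2$ curves]\label{th:rate}\

(a) Suppose $\Gamma$ is a $C^2$ arc with nonvanishing curvature, endpoints included. Under the Shift Assumption, $S(r)=s^*+O(r^{-1/6})$ and the error in \eqref{eq:max} is $O(r^{2/3})$.

(b) Fix $\sigma,\tau>-1/2$ and a positive function $\eta(r)=o(r^{-1/6})$. For a residual set of $f\in\mathcal U$,
\[
\limsup_{r\to\infty}\frac{\dist(s^*,S(r))}{\eta(r)}=\infty,\qquad
\limsup_{r\to\infty}\frac{\max_sN(r,s)-Ar^2+2r\sqrt{ab}}{r\,\eta(r)^2}=\infty .
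\]
\end{theorem}

Part (a) is the conclusion of \cite[Theorem 2]{LL}, now on the full range of shifts and with no monotonicity of second derivatives. Part (b) shows neither error term in (a) can be reduced, since the convex members of $\mathcal U$ form an open set on which the Shift Assumption holds. We note that \cite[Theorem 5]{LL} also extends to the full range with unchanged error terms. Its proof uses the parameter assumptions only to keep $S(r)$ in a compact set, which Proposition~\ref{pr:bounded} does here.

\begin{theorem}[Rates for $p$-circles]\label{th:prate}
Let $\Gamma$ be the $p$-circle, $p\ne1$.

(a) Under the Shift Assumption, $S(r)=s^*+O(r^{-\mathcal E})$ with $\mathcal E=\min\{\frac16,p,\frac1p\}$. If $\sigma=\tau$, one may take $\mathcal E=\frac16$ for every $p$.

(b) If also $p>6$ and $\sigma\ne\tau$, then $r^{1/p}(S(r)-s^*)$ has a finite nonzero limit.

(c) If $p<1/3$ and $\sigma=\tau=-1/2$, then $S(r)\to1$.
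\end{theorem}

The exponent obtained from \cite{LL} is $\min\{\frac16,\frac p2,\frac1{2p}\}$. Theorems~\ref{th:rate} and~\ref{th:prate} are proved in Section~\ref{sec:rates}.

Lastly, consider the \emph{cluster set} $\bigcap_{r_0}\overline{\bigcup_{r>r_0}S(r)}$, with closure taken in $(0,\infty)$.

\begin{theorem}[Triangles]\label{th:triangle}
Let $f(x)=1-x$.

(a) If $\sigma,\tau>-1/2$, the cluster set is compact and infinite.

(b) If $\sigma=\tau=-1/2$, the cluster set is all of $(0,\infty)$.
\end{theorem}

The case $\sigma=\tau=0$ is due to Marshall and Steinerberger \cite{MS}. Part (a) proves \cite[Conjecture 1.5(i)]{Larson}, and part (b) strengthens the counting function case of \cite[Conjecture 1.5(ii)]{Larson}. The proof is in Section~\ref{sec:triangle}.

\section{\bf Decreasing curves --- counting function estimates}

The curve $r\Gamma(s)$ has intercepts $X=r/s$ and $Y=rs$, and is the graph of $F(x)=Yf(x/X)$. Implied constants may depend on $\Gamma,\sigma,\tau$. An estimate holds \emph{for bounded stretch} if it is uniform for $s$ in each compact subset of $(0,\infty)$. We write $e(t)=e^{2\pi it}$, $\|t\|=\dist(t,\Z)$ and $\psi(t)=\lfloor t\rfloor-t+1/2$.

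Define $\psi_\sigma$ on $[0,\infty)$ by
\[
n_\sigma(t)=\#\{j\in\N:j+\sigma\le t\}=t-(\sigma+\tfrac12)+\psi_\sigma(t).
\]
The difference $\psi_\sigma(t)-\psi(t-\sigma)$ is bounded and monotonic, and vanishes for $t\ge\sigma$. Thus $\psi_\sigma$ is bounded and has bounded antiderivative. Integration by parts and density give, as $X\to\infty$,
\begin{equation}\label{eq:RL}
\int_0^1\psi_\sigma(Xx)w(x)\ud x=
\begin{cases}O(1/X)&\text{if $w$ has bounded variation,}\\ o(1)&\text{if $w\in L^1$.}\end{cases}
\end{equation}
Let
\[
\Sigma(r,s)=\sum_{j\ge1,\ j+\sigma\le X}\psi\big(F(j+\sigma)-\tau\big).
\]

\begin{lemma}[Counting by columns]\label{le:columns}
For all $r,s>0$,
\begin{equation}\label{eq:rough}
N(r,s)=Ar^2-YD_{f,\sigma}(X)+O(X)=Ar^2+O(X+Y).
\end{equation}
If $f$ is absolutely continuous, then
\begin{equation}\label{eq:D}
D_{f,\sigma}(X)=a-\int_0^1\psi_\sigma(Xg(y))\ud y=a-\int_0^1\psi_\sigma(Xx)|f'(x)|\ud x ,
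\end{equation}
which tends to $a$ as $X\to\infty$, and for bounded stretch
\begin{equation}\label{eq:Sigma}
N(r,s)=Ar^2-r(as+b/s)+\Sigma(r,s)+o(r).
\end{equation}
If $f'$ is monotonic and $C^{-1}\le|f'|\le C$, the last error is $O(1)$, uniformly in $f$.
\end{lemma}

\begin{proof}
Summing $n_\tau(F(j+\sigma))$ over the $n_\sigma(X)=O(X)$ columns gives
\begin{equation}\label{eq:exact}
N(r,s)=Ar^2-YD_{f,\sigma}(X)-b\,n_\sigma(X)+\sum_{j+\sigma\le X}\psi_\tau(F(j+\sigma)).
\end{equation}
Also $\sum_jf((j+\sigma)/X)=\int_0^1n_\sigma(Xg(y))\ud y$. This proves the first equality in \eqref{eq:D} for every $f$, so the deficit is bounded and \eqref{eq:rough} follows. The second equality is the substitution $y=f(x)$, and the limit comes from \eqref{eq:RL}.

The sum in \eqref{eq:exact} differs from $\Sigma$ only in columns where $F<\tau$. There are none if $\tau\le0$, and at most $1+X(1-g(\tau/Y))$ otherwise. That number is $o(r)$, and is $O(1)$ when $g$ is Lipschitz. Now use \eqref{eq:RL} again.
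\end{proof}

Let $R=\max xf(x)$ be the area of the largest rectangle under $\Gamma$. Keeping only the term $j=1$ shows that
\begin{equation}\label{eq:onecolumn}
D_{f,\sigma}\ge0\quad\Longrightarrow\quad 1+\sigma\ge R/A .
\end{equation}

\begin{lemma}[The deficit near the critical shift]\label{le:deficit}
Let $f$ be absolutely continuous. Then $\sigma_c$ exists and lies in $[-1/2,0)$. If $\sigma>\sigma_c$ then $\inf_{X\ge1+\sigma}D_{f,\sigma}(X)>0$. If $\sigma_c>-1/2$ then $D_{f,\sigma_c}$ has a zero.
\end{lemma}

\begin{proof}
The deficit is continuous in $(\sigma,X)$ and nondecreasing in $\sigma$, and $D_{f,0}>0$ because $f$ decreases strictly. With \eqref{eq:onecolumn}, this shows the minimum $\sigma_c\le0$ exists. Letting $X\to\infty$ gives $\sigma_c\ge-1/2$.

If $\sigma>\sigma_c$ and $X\ge1+\sigma$, then $D_{f,\sigma}(X)>D_{f,\sigma_c}(X)\ge0$, as one sees from the term $j=1$. The limit at infinity is $a>0$, so the infimum is positive.

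Suppose $\sigma_c>-1/2$. Choose $\sigma_n\in(-1/2,\sigma_c)$ increasing to $\sigma_c$, and $X_n$ with $D_{f,\sigma_n}(X_n)<0$. Then $X_n>1/2$. The $X_n$ are bounded, since $D_{f,\sigma_n}\ge D_{f,\sigma_1}>0$ near infinity. Any limit point is a zero of $D_{f,\sigma_c}$. In particular $\sigma_c\ne0$.
\end{proof}

\begin{proposition}[Bound on optimal stretch factors]\label{pr:bounded}
If $f$ and $g$ are absolutely continuous and the Shift Assumption holds, then $S(r)$ lies in a fixed compact subset of $(0,\infty)$ for all large $r$.
\end{proposition}

\begin{proof}
Let $s\in S(r)$ with $r$ large. Then $N(r,s)>0$, so $X\ge1+\sigma$. By \eqref{eq:rough} and Lemma~\ref{le:deficit},
\[
Ar^2-Cr\le N(r,1)\le N(r,s)\le Ar^2-crs+Cr/s
\]
with $c>0$. Hence $s$ is bounded. Counting by rows bounds $1/s$.
\end{proof}

\begin{proposition}[Two-term estimate without smoothness]\label{pr:twoterm}
Let $f$ be absolutely continuous. Suppose $r\to\infty$ and $s\to s_0\in(0,\infty)$ along a sequence, and $s_0^2f'(x)$ is irrational for almost every $x\in[0,1]$. Then
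\begin{equation}\label{eq:twoterm}
N(r,s)=Ar^2-r(as+b/s)+o(r).
\end{equation}
Under the Slope Condition, \eqref{eq:twoterm} holds for bounded stretch.
\end{proposition}

\begin{proof}
By \eqref{eq:Sigma} and Weyl's criterion, it suffices to show that $\sum_{j+\sigma\le X}e(\nu F(j+\sigma))=o(X)$ for each $\nu\in\N$. Fix $T\in\N$ and a continuous function $w$ on $[0,1]$. Apart from $O(T)$ of them, the columns fall into blocks $x,x+1,\dots,x+T-1$ with $x+T\le X$. Uniformly over the blocks and $0\le t<T$,
\[
\big|F(x+t)-F(x)-s_0^2\,w(x/X)\,t\big|\le Y\int_{x/X}^{(x+T)/X}|f'-w|+o(1).
\]
Let $K_T(z)=\big|T^{-1}\sum_{t=0}^{T-1}e(tz)\big|$. Adding the blocks yields
\[
\limsup\frac1X\Big|\sum_j e(\nu F(j+\sigma))\Big|\le\int_0^1K_T(\nu s_0^2w)\ud x+2\pi\nu Ts_0^2\|f'-w\|_{L^1}.
\]
As $w\to f'$ in $L^1$, the right side tends to $\int_0^1K_T(\nu s_0^2f')\ud x$, since $K_T$ is Lipschitz. This integral tends to $0$ as $T\to\infty$ by dominated convergence, because $K_T(z)\to0$ for $z\notin\Z$.

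Under the Slope Condition every $s_0$ satisfies the hypothesis, so the last statement follows by compactness.
\end{proof}

\section{\bf Smooth curves --- counting function estimates}

We recall some classical estimates. Suppose $H$ is $C^2$ on an interval $I$, with $|H''|\ge\rho$ for some $0<\rho\le1$, and let $V$ be the variation of $H'$ on $I$. Van der Corput's bounds \cite[Chapter 2]{Kratzel} are
\begin{equation}\label{eq:vdC}
\Big|\sum_{n\in I\cap\Z}e(H(n))\Big|\lesssim(V+1)\rho^{-1/2},\qquad
\Big|\sum_{n\in I\cap\Z}\psi(H(n))\Big|\lesssim V\rho^{-2/3}+\rho^{-1/2}.
\end{equation}
The inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter 2]{KN} give, for real $z_i$ and $K\in\N$,
\begin{equation}\label{eq:ET}
\Big|\sum_{i=1}^n\psi(z_i)\Big|\lesssim\frac nK+\sum_{\nu=1}^K\frac1\nu\Big|\sum_{i=1}^ne(\nu z_i)\Big|.
\end{equation}
These constants are absolute. Further, if $\chi$ is bounded and has bounded antiderivative, then
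\begin{equation}\label{eq:int}
\int_I\chi(H(x))\ud x=O(\rho^{-1/2}).
\end{equation}
Indeed, the set where $|H'|\le\rho^{1/2}$ has length at most $2\rho^{-1/2}$, and on the rest of $I$ one integrates by parts, using monotonicity of $H'$.

\begin{lemma}[Separating the two deficits]\label{le:W}
One has
\[
N(r,s)=Ar^2-YD_{f,\sigma}(X)-XD_{g,\tau}(Y)+W .
\]
If $r\Gamma(s)$ is cut into arcs $\gamma$, then $W=\sum W(\gamma)$, where for the arc lying over $(x_1,x_2]$,
\[
W(\gamma)=\sum_{x_1<j+\sigma\le x_2}\psi(F(j+\sigma)-\tau)-\int_{x_1}^{x_2}\psi(F(x)-\tau)\ud x+O(1).
\]
The same quantity $W(\gamma)$ satisfies the analogous formula with the axes interchanged.
\end{lemma}

\begin{proof}
Let $\mu_\sigma$ be counting measure on $\N+\sigma$ minus Lebesgue measure on $(0,\infty)$. It gives mass $O(1)$ to every bounded interval. Hence a bounded monotonic function has $\mu_\sigma$-integral $O(1)$ over such an interval.

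Let $\Omega$ be the region under the curve. Expanding $N=((\mathrm dx+\mu_\sigma)\times(\mathrm dy+\mu_\tau))(\Omega)$ gives the first formula, with $W=(\mu_\sigma\times\mu_\tau)(\Omega)$. Define $W(\gamma)$ as the $\mu_\sigma\times\mu_\tau$ measure of the part of $\Omega$ below $\gamma$. It equals $\int_{(x_1,x_2]}(\psi_\tau(F)-b)\ud\mu_\sigma$, and this integrand differs from $\psi(F-\tau)$ by a bounded monotonic function. Finally, the parts of $\Omega$ below $\gamma$ and to the left of $\gamma$ differ by two rectangles, each of measure $O(1)$.
\end{proof}

\begin{proposition}[Nonvanishing curvature]\label{pr:C2}
If $\Gamma$ is a $C^2$ arc with nonvanishing curvature, then $N(r,s)=Ar^2-r(as+b/s)+O(r^{2/3})$ for bounded stretch.
\end{proposition}

\begin{proof}
Cut $\Gamma$ into at most two arcs, one with $|f'|\le1$ and one with $|g'|\le1$. Apply Lemma~\ref{le:W} by columns on the first and by rows on the second. In each case $V\lesssim1$ and $\rho\asymp1/r$, so $W=O(r^{2/3})$ by \eqref{eq:vdC} and \eqref{eq:int}. Since $|f''|$ is bounded below on $(0,1)$, formulas \eqref{eq:D} and \eqref{eq:int} give
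\[
XD_{g,\tau}(Y)=bX-\int_0^X\psi_\tau(F(x))\ud x=bX+O(r^{1/2}).
\]
The other deficit is handled in the same way.
\end{proof}

For $p$-circles the deficits contain secondary terms. When $p>1$ these are the familiar contributions of the points on the axes of a Lam\'e curve; compare \cite[Chapter 3]{Kratzel}. Define
\[
\Psi(t)=p^{1/p-1}\int_0^\infty\psi(t-u)\,u^{1/p-1}\ud u,\qquad p>1.
\]
This function is continuous and $1$-periodic with mean zero. In terms of the Hurwitz zeta function \cite[\S25.11]{DLMF}, it equals $p^{1/p}\zeta(-1/p,t)=p^{1/p}\big(t^{1/p}+\zeta(-1/p,1+t)\big)$ for $0<t\le1$. So $\Psi$ is smooth off $\Z$ and has right derivative $+\infty$ on $\Z$. Its maximum is therefore positive and is attained at some $t_0\notin\Z$.

\begin{proposition}[$p$-circles]\label{pr:p}
Let $\Gamma$ be the $p$-circle, $p\ne1$. For large $r$,
\begin{equation}\label{eq:Wp}
W=O\big((s+s^{-1})r^{2/3}\big)\qquad\text{when }s+s^{-1}\le r^{1/7}.
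\end{equation}
As $X\to\infty$,
\begin{equation}\label{eq:Dp}
D_{f,\sigma}(X)=
\begin{cases}a-X^{-1/p}\,\Psi(X-\sigma)+O(1/X),&p>1,\\ a-P_\sigma(X^{-p})+O(1/X),&p<1,\end{cases}
\end{equation}
where $P_\sigma$ is a polynomial with $P_\sigma(0)=0$ and $P_\sigma'(0)=\int_0^\infty\psi_\sigma(u)u^{p-1}\ud u$.
\end{proposition}

\begin{proof}
By symmetry it suffices to estimate $W$ on the half of $\Gamma$ where $|f'|\le1$. Put $\xi=x$ if $p>1$ and $\xi=1-x$ if $p<1$, and let $\alpha=\max(p,1/p)$. On that half, $|f'|\asymp\xi^{\alpha-1}$ and $|f''|\asymp\xi^{\alpha-2}$.

The arc where $\xi^\alpha\le r^{-1/3}/s$ has height $O(r^{2/3})$ after rescaling. Counting by rows, it contributes $O(r^{2/3})$. Cut the rest into $O(\log r)$ dyadic arcs $\xi\asymp\delta$, with $\delta^\alpha\gtrsim r^{-1/3}/s$, and count by columns. On such an arc $V\lesssim s^2\delta^{\alpha-1}$ and $\rho\asymp s^3\delta^{\alpha-2}/r=o(1)$, so
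\[
V\rho^{-2/3}+\rho^{-1/2}\lesssim\delta^{(\alpha+1)/3}r^{2/3}+\delta\,r^{2/3}/s .
\]
Summing over $\delta$ proves \eqref{eq:Wp}.

For \eqref{eq:Dp}, insert $|f'(x)|=x^{p-1}(1-x^p)^{1/p-1}$ into \eqref{eq:D}. Up to a function of bounded variation, which contributes $O(1/X)$, this weight equals $(p(1-x))^{1/p-1}$ if $p>1$, and $\sum_{1\le i<1/p}c_ix^{ip-1}$ with $c_1=1$ if $p<1$. In the first case replace $\psi_\sigma(Xx)$ by $\psi(Xx-\sigma)$ at a cost $O(1/X)$, and substitute $u=X(1-x)$. In the second case substitute $u=Xx$. Extending the $u$-integrals from $(0,X)$ to $(0,\infty)$ costs $O(1/X)$, by integration by parts.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main} and Proposition~\ref{pr:segment}}\label{sec:main}

\subsection*{Proof of Theorem~\ref{th:main}}
Under the Shift Assumption $a,b>0$, and $as+b/s$ attains its minimum $2\sqrt{ab}$ only at $s^*$. Part (a) follows from Propositions~\ref{pr:bounded} and~\ref{pr:twoterm}.

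For part (b), suppose first that $\sigma<\sigma_c$. Choose $X_0$ with $D_{f,\sigma}(X_0)<0$. By \eqref{eq:rough}, $N(r,r/X_0)\ge(A+c)r^2$ for some $c>0$ and all large $r$. The second estimate in \eqref{eq:rough} then forces $s+s^{-1}\gtrsim r$ on $S(r)$. The case $\tau<\tau_c$ is symmetric.

In the remaining case we may assume $\sigma=\sigma_c$ and $\tau\ge\tau_c$. Then $a,b\ge0$, and they are not both zero. By \eqref{eq:twoterm}, on each compact set of stretch factors we have $N(r,s)\le Ar^2-cr$ for some $c>0$ and all large $r$. So it suffices to prove $\max_sN(r,s)\ge Ar^2-o(r)$. If $a>0$, Lemma~\ref{le:deficit} gives a zero $X_0$ of the deficit, and $N(r,r/X_0)=Ar^2+O(1)$. If $a=0$, then $N(r,s)=Ar^2-br/s+o(r)$ for each fixed $s$, and we may take $s$ arbitrarily large. \qed

\subsection*{Proof of Proposition~\ref{pr:segment}}
The segments of $\Gamma$ have countably many slopes $-m$. Assume $m(s^*)^2$ is irrational for each of them, and suppose $S(r)\to s^*$. Then \eqref{eq:max} holds, by Proposition~\ref{pr:twoterm}.

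Fix a segment, lying on the line $y=c_0-mx$. Take a large prime $v$ and an integer $u$ not divisible by $v$ with $|u-vm(s^*)^2|\le1$. Let $s^2=u/(vm)$ and
\[
E(r)=\frac{N(r,s)-Ar^2}{r}+as+\frac bs=\frac{\Sigma(r,s)}{r}+o(1).
\]
Since $s-s^*=O(1/v)$, formula \eqref{eq:max} gives $E(r)\le C/v^2$ for large $r$. The constants $C,c_1,c_2,c_3$ in this proof do not depend on $v$.

The mean of $E$ over $[r_1,2r_1]$ tends to $0$ as $r_1\to\infty$. To see this, fix $\e>0$ and a column $x$, and write $t=sx/r$. While $t\le1$, the height $rsf(sx/r)$ is a concave or convex function of $r$, with derivative $s(f(t)-tf'(t))\ge sf(t)$. Thus over the range where $t\le1-\e$, the column contributes $O_\e(1/r_1)$ to $\int_{r_1}^{2r_1}r^{-1}\Sigma\ud r$, by integration by parts. There are $O(r_1)$ columns. The columns with $t>1-\e$ contribute $O(\e+1/r)$ to $\Sigma/r$, and the claim follows.

The stretched segment lies on the line $ux+vy=vrsc_0$. Whenever $r_0$ is large and $vr_0sc_0\in u\sigma+v\tau+\Z$, it passes through at least $c_1r_0/v$ lattice points, none of which is counted for $r<r_0$. For $r_0-c_2/v<r<r_0$, with $c_2$ small, we get
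\[
E(r)\le E(r_0)-\frac{c_1}{v}+\frac{2Ac_2}{v}+o(1)\le\frac C{v^2}-\frac{c_1}{2v}.
\]
The values $r_0$ are spaced $1/(vsc_0)$ apart, so these intervals fill a proportion of the line that is bounded below independently of $v$. The limiting mean of $E$ is therefore at most $C/v^2-c_3/v$. This is negative for large $v$, a contradiction. \qed

\section{\bf Proof of Theorem~\ref{th:critical}}\label{sec:critical}

If $f$ is convex, so is its extension by zero. Hence $hf(u+h/2)\le\int_u^{u+h}f$ for $u\ge0$ and $h>0$. Summing over $u=0,h,2h,\dots$ with $h=1/X$ gives $D_{f,-1/2}\ge0$, which proves (a). If $f$ is concave and not linear, then $f(1/2)>A$. So $R/A>1/2$, and (b) follows from \eqref{eq:onecolumn}.

Now let $f(x)=(1-x^p)^{1/p}$ with $p>1$, and put $\theta=R/A<1$. Here $R=4^{-1/p}$, attained at $x=2^{-1/p}$. Evaluating $A$ as a beta integral and using Legendre's duplication formula gives $\theta=\pi^{-1}\int_0^\pi(\sin t)^{2/p}\ud t$. By \eqref{eq:onecolumn}, $\sigma_c\ge\theta-1$. For the reverse inequality we prove a substitute for the midpoint rule:
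\begin{equation}\label{eq:cell}
hf(u+\theta h)\le\int_u^{u+h}f,\qquad u\ge0,\ h>0 .
\end{equation}

\smallskip
Step 1 --- Rectangles standing on an axis. We claim
\begin{equation}\label{eq:axis}
(x-u)f(x)\le\theta\int_u^1f,\qquad 0\le u\le x\le1,
\end{equation}
with strict inequality when $0<u<1$. For fixed $u<1$, the left side is maximal at the unique $\xi\in[2^{-1/p},1)$ satisfying $u=2\xi-\xi^{1-p}$, and $\xi$ increases with $u$. Setting $t=\xi^p$, we have $u^p=\varphi(t)$ where
\[
\varphi(t)=(2t-1)^pt^{1-p},\qquad\varphi''(t)=p(p-1)(2t-1)^{p-2}t^{-p-1}>0\quad(t>1/2).
\]
Hence
\[
\Big(\frac{f(u)}{f(\xi)}\Big)^{p}=\frac{\varphi(1)-\varphi(t)}{1-t}
\]
increases strictly with $u$. The function $\Theta(u)=\theta\int_u^1f-(\xi-u)f(\xi)$ vanishes at $u=0$ by definition of $\theta$, and tends to $0$ as $u\to1$. Because $\xi$ is a critical point,
\[
\Theta'(u)=f(\xi)\big(1-\theta f(u)/f(\xi)\big).
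\]
The second factor decreases strictly, so $\Theta'$ is first positive and then negative. Thus $\Theta>0$ on $(0,1)$, as claimed.

\smallskip
Step 2 --- General rectangles. Fix $(x,y)\in\Gamma$ with $0<x<1$. For $0<m\le x$ and $0<n\le y$ let
\[
T_1(m)=\int_0^m\big(f(x-t)-y\big)\ud t,\qquad T_2(n)=\int_0^n\big(g(y-t)-x\big)\ud t .
\]
These are the areas under $\Gamma$ that lie above, and to the right of, the $m\times n$ rectangle with upper right corner $(x,y)$. We claim
\begin{equation}\label{eq:T}
mn+T_1(m)+T_2(n)\ge mn/\theta .
\end{equation}
When $n=y$ this is \eqref{eq:axis} with $u=x-m$. When $m=x$ it follows by symmetry of $\Gamma$. In general, the two integrands are concave and vanish at $t=0$, so $T_1(\lambda m)\le\lambda^2T_1(m)$ and $T_2(\lambda n)\le\lambda^2T_2(n)$ for $\lambda\ge1$. Taking $\lambda=\min(x/m,y/n)$ reduces \eqref{eq:T} to one of the two known cases.

\smallskip
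Step 3 --- The critical shift. Put $x=u+\theta h$. If $x\ge1$ then \eqref{eq:cell} is trivial. Otherwise apply \eqref{eq:T} with $m=\theta h$ and $n=f(x)-f(u+h)$:
\[
\int_u^{u+h}f=hf(u+h)+mn+T_1(m)+T_2(n)\ge hf(u+h)+hn=hf(x).
\]
Summing \eqref{eq:cell} over $u=0,h,2h,\dots$ with $h=1/X$ gives $D_{f,\theta-1}(X)\ge0$. Hence $\sigma_c=\theta-1$. On the cell with $u<1\le u+h$, Step~1 shows that \eqref{eq:cell} is strict unless $u=0$ and $x=2^{-1/p}$. So $D_{f,\theta-1}$ can vanish only at $X=2^{1/p}\theta$.

\smallskip
Step 4 --- The degenerate maximizers. Suppose $\sigma\le\tau$ and $1+\sigma\le\theta$. Define
\[
\Delta(Z)=\frac{RZ}{1+\sigma}-\sum_{j\ge1}f\Big(\frac{j+\sigma}Z\Big),\qquad Z'=\frac{\theta Z}{1+\sigma}\ge Z .
\]
Since $(j+\sigma)/Z\ge(j-1+\theta)/Z'$, we have $\Delta(Z)\ge D_{f,\theta-1}(Z')\ge0$. Thus $\Delta$ can vanish only at $Z_0=2^{1/p}(1+\sigma)$. It does vanish there, because the term $j=1$ already equals $RZ_0/(1+\sigma)$. As $Z\to\infty$, $\Delta$ tends to $a>0$ if $1+\sigma=\theta$, and to infinity otherwise.

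Let $Z=\min(X,Y)$. Applying \eqref{eq:rough} by columns or by rows, and using $\tau\ge\sigma$, we find
\[
N(r,s)\le\frac{Rr^2}{1+\sigma}-\frac{r^2}{Z}\Delta(Z)+O(Z),\qquad
N(r,r/Z_0)=\frac{Rr^2}{1+\sigma}+O(1).
\]
For $s\in S(r)$ we have $Z\ge1+\sigma$, and so $\Delta(Z)\lesssim Z^2/r^2$. This tends to $0$ by Theorem~\ref{th:main}(b). Therefore $Z\to Z_0$, and both assertions follow. \qed

\section{\bf Proof of Theorems~\ref{th:rate} and~\ref{th:prate}}\label{sec:rates}

Under the Shift Assumption, fix a compact interval $I\subset(0,\infty)$ whose interior contains $s^*$ and $S(r)$ for all large $r$. Suppose the functions $H_r$ converge to $as+b/s$ in $C^2(I)$. For large $r$, $H_r$ has a unique minimum point $s_r$, with $s_r\to s^*$ and $H_r(s)-H_r(s_r)\asymp(s-s_r)^2$. Suppose also that
\begin{equation}\label{eq:envelope}
N(r,s)\le Ar^2-rH_r(s)+O(r^{2/3}),\qquad s\in I,
\end{equation}
with equality at some $s=s_r+O(r^{-1/6})$. Comparing a maximizer with that value of $s$ gives
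\begin{equation}\label{eq:concl}
S(r)=s_r+O(r^{-1/6}),\qquad\max_sN(r,s)=Ar^2-rH_r(s_r)+O(r^{2/3}).
\end{equation}

\subsection*{Proof of Theorem~\ref{th:rate}}
Part (a) follows from Proposition~\ref{pr:C2} and \eqref{eq:concl}, with $H_r(s)=as+b/s$.

For part (b), fix $f_0\in\mathcal U$ and a neighborhood $\mathcal V$ of it on which $|f'|$ and $|f''|$ are bounded above and below. Let $r$ be large and $s_1=s^*+2\delta r^{-1/6}$, where $\delta>0$ is chosen later. Write $X_1=r/s_1$, $Y_1=rs_1$ and $F_0(x)=Y_1f_0(x/X_1)$. We bend the curve to capture extra points at stretch $s_1$, in the spirit of Jarn\'{\i}k \cite{Jarnik}. Then we randomize so that the gain disappears near $s^*$.

\smallskip
Step 1 --- Capturing extra points. Let $\ell=\lfloor\kappa r^{1/3}\rfloor$ and $h=\e\ell^2/r$, with small constants $\kappa,\e\in(0,1)$. Take $B\asymp r/\ell$ consecutive half-open blocks of length $3\ell$ in $[0,X_1]$. The middle third of each contains $\ell$ columns. Call a block \emph{good} if the values of $F_0$ on those columns are more than $h$ apart modulo $1$.

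If a block with center $z$ is not good, then $\|tF_0'(z)\|\lesssim\ell^2/r$ for some integer $1\le t\le\ell$. The slopes $F_0'(z)$ are bounded, and are $\gtrsim\ell/r$ apart. For each $t$ there are thus $O(t)$ possible nearest integers to $tF_0'(z)$, each accounting for $O(\ell/t)$ such blocks. So only $O(\ell^2)=O(\kappa^3B)$ blocks are not good. Fix $\kappa$ so small that half the blocks are good and $3\ell h\le1/2$.

Let $U$ be uniformly distributed in $[0,1]$. The sum of $\psi(F_0+U-\tau)$ over the columns has expectation zero. Say a good block is \emph{hit} if adding $h$ increases $\lfloor F_0+U-\tau\rfloor$ on some column of its middle third. This has probability $\ell h$. On each hit block add a smooth bump that is supported in the block, takes values in $[0,h]$, equals $h$ on the middle third, and has second derivative $O(\e/r)$. Each bump raises the sum by at least $1-3\ell h\ge1/2$. Hence for some value of $U$, with $\phi$ the sum of the bumps, the function $F_1=F_0+U+\phi$ satisfies
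\begin{equation}\label{eq:gain}
\sum_{j+\sigma\le X_1}\psi(F_1(j+\sigma)-\tau)\ge B\ell h/4\ge c\,r^{2/3}.
\end{equation}
The constant $c>0$ does not depend on $\delta$.

\smallskip
Step 2 --- Random integer translations. Let $J=\lfloor r^{1/12}\rfloor$ and $T=\lfloor r^{1/2}\rfloor$. Divide $[0,X_1]$ into $J$ equal intervals. Each consists of two \emph{margins} of length $X_1/J^2$ and a \emph{core} between them. Take smooth cutoffs $\chi_i$ supported in these intervals and equal to $1$ on the cores, with $|\chi_i''|\lesssim J^4/r^2$. Choose $k_1,\dots,k_J$ independently and uniformly in $\{1,\dots,T\}$, and put
\[
F_2=F_0+\phi+\sum_i(U+k_i)\chi_i,\qquad f(x)=F_2(X_1x)/Y_1 .
\]
Then $f-f_0$ vanishes at the endpoints and has second derivative $O(\e+r^{-1/6})$. So $f\in\mathcal V$ if $\e$ is small and $r$ is large.

By \eqref{eq:vdC}, a margin contributes $O(r^{1/2})$ to any of our sawtooth sums, so all the margins contribute $O(r^{7/12})$. On the $i$th core $F_2=F_1+k_i$. Therefore \eqref{eq:gain} and \eqref{eq:Sigma}, with error $O(1)$, give for the curve $f$
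\begin{equation}\label{eq:spike}
N(r,s_1)\ge Ar^2-2r\sqrt{ab}+(c-C\delta^2)r^{2/3}-O(r^{7/12}).
\end{equation}
Fix $\delta$ with $C\delta^2\le c/2$.

\smallskip
Step 3 --- No gain near $s^*$. Suppose $|s-s^*|\le\delta r^{-1/6}$. Round the intercepts $X,Y$ up to multiples $X',Y'$ of $1/r$. This cannot lower the count, changes the two main terms by $O(1)$, and leaves $O(r^4)$ possible pairs. The resulting curve is the graph of $\lambda F_2(\lambda'x)$, where $\lambda=Y'/Y_1$ and $\lambda'=X_1/X'$. Note that $\mu=1-\lambda\asymp r^{-1/6}$. The cores contribute to its sawtooth sum the independent random variables
\[
Z_i=\sum_{\lambda'(j+\sigma)\in\text{core }i}\psi\big(\lambda F_1(\lambda'(j+\sigma))+\lambda k_i-\tau\big),
\]
and $|Z_i|\lesssim r^{7/12}$ by \eqref{eq:vdC}.

Let $m_\nu=|\mathbb E\,e(\nu\lambda k_i)|\le\min\{1,(T\|\nu\mu\|)^{-1}\}$. Apply \eqref{eq:ET} with $K=T$ to the points indexed by $(j,k_i)$, and divide by $T$. The first bound in \eqref{eq:vdC} then gives
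\[
\sum_i|\mathbb EZ_i|\lesssim\frac rT+J\sum_{\nu\le T}\frac{m_\nu}\nu\Big(\frac\nu J+1\Big)\Big(\frac r\nu\Big)^{1/2}
\lesssim r^{7/12}+r^{1/2}\sum_{\nu\le T}\frac{m_\nu}{\nu^{1/2}} .
\]
Terms with $\|\nu\mu\|\ge\mu/2$ contribute $O(T^{-1/2}/\mu)=O(1)$ to the last sum. Every other $\nu$ satisfies $|\nu-n/\mu|<1/2$ for an integer $1\le n\lesssim T\mu$, and those terms contribute $O(\mu T^{1/2})=O(r^{1/12})$. Thus $\sum|\mathbb EZ_i|\lesssim r^{7/12}$.

Hoeffding's inequality \cite{Hoeffding} says that a sum of $J$ independent variables bounded in modulus by $M$ exceeds its mean by $t$ with probability at most $\exp(-t^2/2JM^2)$. Here $JM^2\lesssim r^{5/4}$. Taking $t=r^{0.65}$ and summing over the $O(r^4)$ pairs, we find a choice of the $k_i$ for which
\begin{equation}\label{eq:nospike}
\max_{|s-s^*|\le\delta r^{-1/6}}N(r,s)\le Ar^2-2r\sqrt{ab}+O(r^{0.65}).
\end{equation}

\smallskip
Step 4 --- Baire's theorem. For fixed $r$, the count is upper semicontinuous in $(f,s)$. So the left side of \eqref{eq:nospike} does not increase under small enough changes of $f$. Adding a small positive multiple of $x(1-x)$ to $f$ puts all points counted in \eqref{eq:spike} strictly below the curve. Hence \eqref{eq:spike} and \eqref{eq:nospike} hold on a nonempty open subset of $\mathcal V$. Since $0.65<2/3$, on that subset
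\[
\dist(s^*,S(r))\ge\delta r^{-1/6},\qquad\max_sN(r,s)-Ar^2+2r\sqrt{ab}\ge cr^{2/3}/4 .
\]
This works for every large $r$. Thus for each $n$, the set of $f$ for which both quotients in part (b) exceed $n$ at some $r>n$ contains a dense open subset of $\mathcal U$. Intersecting these sets finishes the proof. \qed

\subsection*{Proof of Theorem~\ref{th:prate}}
If $p<1$, Lemma~\ref{le:W} and Proposition~\ref{pr:p} give equality in \eqref{eq:envelope} for all $s\in I$, with
\[
H_r(s)=as+b/s-sP_\sigma(s^pr^{-p})-s^{-1}P_\tau(s^{-p}r^{-p}).
\]
If $p>1$, they give
\[
N(r,s)=Ar^2-r\Big(as+\frac bs\Big)+r^{1-1/p}\big(s^{1+1/p}\Psi(X-\sigma)+s^{-1-1/p}\Psi(Y-\tau)\big)+O(r^{2/3}),
\]
and so \eqref{eq:envelope} holds with
\[
H_r(s)=as+b/s-\Psi(t_0)\,r^{-1/p}\big(s^{1+1/p}+s^{-1-1/p}\big).
\]
To obtain equality we bring both phases close to $t_0$. Let $X$ run through the points of $t_0+\sigma+\Z$ within $r^{5/6}$ of $r/s_r$, and put $z=r^2/X-\tau-t_0$. The number of these points for which $z$ has fractional part less than $\delta$ is
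\[
\sum_X\big(\delta+\psi(z)-\psi(z-\delta)\big)=2\delta r^{5/6}+O(r^{1/2}),
\]
by \eqref{eq:vdC} with $V\asymp r^{-1/6}$ and $\rho\asymp1/r$. This number is positive when $\delta$ is a large multiple of $r^{-1/3}$. For such a point, $s=r/X=s_r+O(r^{-1/6})$, $\Psi(X-\sigma)=\Psi(t_0)$ and $\Psi(Y-\tau)=\Psi(t_0)+O(r^{-1/3})$. This gives equality in \eqref{eq:envelope}.

Thus \eqref{eq:concl} holds for every $p\ne1$. Since $H_r'(s^*)=O(r^{-\min(p,1/p)})$, the same bound holds for $s_r-s^*$. If $\sigma=\tau$ then $H_r(s)=H_r(1/s)$, so $s_r=1$. This proves (a). If $p>1$ and $\sigma\ne\tau$, then $s^*\ne1$ and $r^{1/p}H_r'(s^*)$ is a nonzero constant. Hence $r^{1/p}(s_r-s^*)$ has a finite nonzero limit, which proves (b) because $1/p<1/6$.

For (c), write $D=D_{f,-1/2}$. It is positive by strict convexity, as in the proof of Theorem~\ref{th:critical}(a). Since $\int_0^u\psi_{-1/2}=-\|u\|^2/2$, formula \eqref{eq:Dp} gives
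\[
D(X)\sim c_pX^{-p},\qquad c_p=\frac{1-p}2\int_0^\infty\|u\|^2u^{p-2}\ud u>0 .
\]
So $D(X)\gtrsim X^{-p}$ for $X\ge1/2$. As $1-p>2/3$, for bounded stretch we have
\begin{equation}\label{eq:doubly}
N(r,s)=Ar^2-c_pr^{1-p}\big(s^{1+p}+s^{-1-p}\big)+o(r^{1-p}).
\end{equation}
Let $s\in S(r)$, with $s\ge1$ by symmetry. Comparing with $N(r,1)$ and using \eqref{eq:rough} gives $r^{1-p}s^{1+p}\lesssim r^{1-p}+r/s$, and so $s=o(r^{1/7})$. Now \eqref{eq:Wp} applies and gives $r^{1-p}s^{1+p}\lesssim r^{1-p}+sr^{2/3}$. Therefore $s$ is bounded, and \eqref{eq:doubly} forces $s\to1$. \qed

\section{\bf Triangles $(p=1)$ --- proof of Theorem~\ref{th:triangle}}\label{sec:triangle}

Here $A=1/2$ and $F(x)=rs-s^2x$. Following Marshall and Steinerberger \cite{MS}, we use Kronecker's theorem to favor one family of rational slopes over the rest. What is needed for shifted lattices is a choice of phases that cancels the gain at all the other slopes at once.

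\begin{lemma}[Near a rational slope]\label{le:rational}
Let $u,v\in\N$ be coprime, $s_0=\sqrt{u/v}$ and $\omega=r\sqrt{uv}-u\sigma-v\tau$. Then
\begin{equation}\label{eq:rational}
\Sigma(r,s_0)=r\psi(\omega)/\sqrt{uv}+O(v),
\end{equation}
with constant independent of $u,v$. Along a sequence with $r\to\infty$ and $s\to s_0$, the number $Q=\limsup\sqrt{uv}\,\Sigma(r,s)/r$ satisfies:

(i) $Q\le1/2$;

(ii) $Q\le c$ if $\omega\to1/2-c$ modulo $1$, where $c\ge0$;

(iii) $Q\le0$ if $\omega\to0$ modulo $1$ and $\liminf r|s-s_0|>0$.
\end{lemma}

\begin{proof}
We use Hermite's identity $\sum_{t=0}^{v-1}\psi(z-tu/v)=\psi(vz)$ and the inequality
\begin{equation}\label{eq:onesided}
\psi(z-c)\le\psi(z)+c,\qquad c\ge0 .
\end{equation}
Group all but $O(v)$ of the columns into $X/v+O(1)$ blocks of $v$ consecutive columns. If a block starts at $x=j+\sigma$, then
\[
v(F(x)-\tau)\equiv z(x):=vrs-(vs^2-u)x-u\sigma-v\tau\pmod1 .
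\]
When $s=s_0$ each block contributes $\psi(\omega)$, which proves \eqref{eq:rational}. In general, put $\e=v|s^2-s_0^2|$. By \eqref{eq:onesided}, the block contributes at most $\psi(z(x)+v\e)+2v\e$. So $Q$ is at most the upper limit of the average of $\psi(z(x)+v\e)$ over the blocks. This gives (i).

The points $z(x)+v\e$ form an arithmetic progression with step $o(1)$, length comparable to $r|s-s_0|$, and midpoint
\[
\tfrac r2(vs+u/s)-u\sigma-v\tau+o(1)=\omega+O\big(r(s-s_0)^2\big)+o(1).
\]
Pass to a subsequence on which the length tends to some $\Lambda\in[0,\infty]$. If $\Lambda=\infty$, the average tends to $0$. If $0<\Lambda<\infty$, it tends to the mean of $\psi$ over an interval centered at $\lim\omega$. That mean is zero when the center is $0$ or $1/2$, by oddness, and hence is at most $c$ when the center is $1/2-c$, by \eqref{eq:onesided}. The case $\Lambda=0$ arises only in (ii). There it is covered by \eqref{eq:onesided} and the continuity of $\psi$ at $1/2$.
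\end{proof}

Assume either $a,b>0$ or $a=b=0$. For bounded stretch, \eqref{eq:Sigma} gives
\[
G(r,s):=\frac{N(r,s)-r^2/2}{r}+2\sqrt{ab}=\frac{\Sigma(r,s)}r-\Big(as+\frac bs-2\sqrt{ab}\Big)+o(1).
\]
At $s=\sqrt{u/v}$ the bracket equals $c(u,v)/\sqrt{uv}$, where $c(u,v)=(\sqrt{au}-\sqrt{bv})^2$.

\smallskip
Step 1 --- Choosing the radii. Fix coprime $u_0,v_0$ with $c(u_0,v_0)<1/2$, and let $d_0$ be the squarefree part of $u_0v_0$. Consider the radii
\[
r=(n+u_0\sigma+v_0\tau)/\sqrt{u_0v_0},
\]
with $n$ in any prescribed residue class modulo $d_0$. Along them, \eqref{eq:rational} gives
\begin{equation}\label{eq:winner}
G\big(r,\sqrt{u_0/v_0}\big)\to\frac{1/2-c(u_0,v_0)}{\sqrt{u_0v_0}}>0 .
\end{equation}
Square roots of distinct squarefree numbers are linearly independent over $\Q$ \cite{Besicovitch}. By Kronecker's theorem and a diagonal argument, some sequence of these radii tends to infinity and satisfies
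\[
r\sqrt d\to2\sqrt{abd}+d/2\pmod1\qquad\text{for every squarefree }d\ne d_0 .
\]

Suppose $u,v$ are coprime and $uv=dm^2$ with $d\neq d_0$ squarefree. The integer $dm+u+v$ has the parity of $uv+u+v$, which is odd. Hence modulo $1$,
\[
r\sqrt{uv}-u\sigma-v\tau\to\tfrac12(dm+u+v)-c(u,v)\equiv\tfrac12-c(u,v).
\]
By Lemma~\ref{le:rational}(ii), $\limsup G(r,s)\le0$ whenever $s\to\sqrt{u/v}$ along a subsequence. The same is true when $s^2$ tends to an irrational number, by Proposition~\ref{pr:twoterm}. In view of \eqref{eq:winner}, each limit point in $(0,\infty)$ of maximizers along our sequence has the form $\sqrt{u/v}$ with $u,v$ coprime and $uv=d_0m^2$.

\smallskip
Step 2 --- Proof of (a). The maximizers stay in a compact set, by Theorem~\ref{th:critical}(a) and Proposition~\ref{pr:bounded}. So Step~1 produces a cluster point in $\sqrt{d_0}\,\Q$. Take $v_0$ to be a large prime, and $u_0$ an integer within $1$ of $bv_0/a$ that is not divisible by $v_0$. Then $c(u_0,v_0)=O(1/v_0)$ and $v_0$ divides $d_0$. Infinitely many values of $d_0$ arise, and they give distinct cluster points.

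\smallskip
Step 3 --- Proof of (b). When $\sigma=\tau=-1/2$, summing an arithmetic progression gives $D_{f,\sigma}(X)=\|X\|^2/2X$. Thus \eqref{eq:exact} becomes
\begin{equation}\label{eq:osc}
N(r,s)=\tfrac12r^2-\tfrac12s^2\|X\|^2+\Sigma(r,s),\qquad\Sigma(r,s)\le\tfrac12X+\tfrac14 .
\end{equation}
Take large primes $u_0>v_0$, so that $d_0=u_0v_0$. Choose the residue class in Step~1 so that the integer $k=r\sqrt{d_0}$ is congruent to $(d_0-1)/2$ modulo $d_0$.

Let $s\in S(r)$, with $s\ge1$ by symmetry. By \eqref{eq:winner}, $G(r,s)\ge1/(2\sqrt{d_0})+o(1)$. Hence $s$ is bounded, by \eqref{eq:osc}. A limit point $\sqrt{u/v}$ has $uv=d_0m^2$, and Lemma~\ref{le:rational}(i) forces $m=1$. So the limit point is either $\sqrt{u_0/v_0}$ or $\sqrt{d_0}$.

Suppose $s\to\sqrt{d_0}$ along a subsequence. The phase $\omega=k+(d_0+1)/2$ is an integer, so $r|s-\sqrt{d_0}|\to0$ by Lemma~\ref{le:rational}(iii). Then $X=k/d_0+o(1)$, and \eqref{eq:osc} gives
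\[
N(r,s)\le\frac{r^2}2+\frac k{2d_0}-\frac{(d_0-1)^2}{8d_0}+\frac14+o(1).
\]
On the other hand, \eqref{eq:osc} and \eqref{eq:rational} give
\[
N\big(r,\sqrt{u_0/v_0}\big)\ge\frac{r^2}2+\frac k{2d_0}-\frac{u_0}{8v_0}-O(v_0).
\]
Since $d_0=u_0v_0$, this contradicts maximality once $v_0$ exceeds an absolute constant. Therefore $s\to\sqrt{u_0/v_0}$. Ratios of large primes are dense in $(0,\infty)$ by the prime number theorem. The cluster set is closed and invariant under $s\mapsto1/s$, so it is all of $(0,\infty)$. \qed

\section{\bf Future directions --- quantum oscillators and open problems}\label{sec:future}

\subsection*{Literature on optimal stretching}
The unshifted problem was solved for smooth concave curves by Laugesen and Liu \cite{LL0} and for smooth convex curves by Ariturk and Laugesen \cite{AL}. Higher dimensional and finite type versions are due to Gittins and Larson \cite{GL}, Marshall \cite{Marshall}, Guo and Wang \cite{GW}, and Guo and Jiang \cite{GJ}. One-dimensional Riemann sums are used to rule out collapse in \cite{GW,Marshall}. Larson \cite[Section 2]{Larson} proved such bounds for the straight line with all shifts greater than $-1/2$.

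The principle that a lower dimensional inequality decides between convergence and collapse appears in work of Frank and Larson on Riesz means for convex domains, surveyed in \cite{FL}. Baur and Larson \cite{BL} found a related transition for Robin cuboids. Our critical shift is a lattice point counterpart of their critical parameters.

\subsection*{Harmonic oscillators}
The operator $-\Delta+\frac14((sx)^2+(y/s)^2)$ has eigenvalues $s(j-\frac12)+s^{-1}(k-\frac12)$. If $n=\max_sN(r,s)$, then every $s$ minimizing the $n$th eigenvalue belongs to $S(r)$. So Step~3 above shows that the minimizing parameters accumulate at every point of $(0,\infty)$ as $n\to\infty$.

\subsection*{Anharmonic oscillators}
Laugesen and Liu \cite[Section 10]{LL} conjectured that the optimal parameter tends to $1$ for the operators below. The opposite is true. The reason is an oscillating term like the one Helffer and Robert \cite{HR} found in the Lieb--Thirring problem.

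\begin{proposition}[Optimal anharmonic oscillators degenerate]
Let $2<q<\infty$. As the energy tends to infinity, the set of $s$ that maximize the eigenvalue counting function of $-\Delta+|sx|^q+|y/s|^q$ degenerates.
\end{proposition}

\begin{proof}
Put $p=2q/(q+2)\in(1,2)$. The Bohr--Sommerfeld formula (\cite[Chapter VII]{Titchmarsh}; see also \cite{FN}) says that $-\mathrm d^2/\mathrm dx^2+|x|^q$ has eigenvalues $C_qx_j^p$, where $C_q>0$ and $0<x_j=j-\frac12+O(1/j)$. By scaling, the counting function at energy $C_qr^p$ is the number of points $(x_j,x_k)$ under the stretched $p$-circle $r\Gamma(s)$. As in Lemma~\ref{le:columns}, it equals
\[
Y\sum_jf(x_j/X)+O(X)=Ar^2+O(X+Y).
\]
By the first argument for Theorem~\ref{th:main}(b), it suffices to find one $X$ with $\sum_jf(x_j/X)>AX$.

Take a large $X\in t_0-\frac12+\Z$, and put $\xi_j=(j-\frac12)/X$. By \eqref{eq:Dp},
\[
\sum_jf(\xi_j)=AX+\Psi(t_0)X^{-1/p}+O(1/X).
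\]
The points $j-\frac12$ stay a fixed distance from $X$, because $t_0\notin\Z$. By the mean value theorem, replacing $\xi_j$ with $x_j/X$ changes the sum by at most a constant times
\[
\sum_{\xi_j<1}\frac{\xi_j^{p-1}(1-\xi_j)^{1/p-1}}{jX}\lesssim\frac1X\int_0^1\xi^{p-2}(1-\xi)^{1/p-1}\ud\xi\lesssim\frac1X .
\]
Since $p>1$, the positive term $\Psi(t_0)X^{-1/p}$ dominates.
\end{proof}

\subsection*{Open problems}
Two questions about $p$-circles remain. The first is the behavior of $S(r)$ at the single pair $\sigma=\tau=-1/2$ when $1/3\le p<1$. There the term of order $r^{1-p}$ in \eqref{eq:doubly} no longer exceeds our bound for $W$.

The second is the true rate for the circle. Theorem~\ref{th:rate}(b) concerns generic $C^2$ curves, and smoother curves can do better. By Proposition~\ref{pr:bounded}, any remainder $O(r^\vartheta)$ in \eqref{eq:twoterm} that is valid for bounded stretch yields $S(r)=s^*+O(r^{(\vartheta-1)/2})$ on the full range of shifts. A remainder of the strength conjectured in the circle problem would give the rate $r^{-1/4+\e}$.

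\end{document}
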